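\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathabx}
\usepackage{hyperref}

\newcommand{\eq}[2][label]{\begin{equation}\label{#1}#2\end{equation}}
\newcommand{\av}[2]{\langle #1\rangle_{_{\scriptstyle #2}}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\cbmo}[1]{\vvvert #1\vvvert}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\en}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Monotone rearrangement at every scale]{Monotone rearrangement at every scale\\ and the role of convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that monotone rearrangement does not increase oscillation measured by a convex function, about either the mean or the best constant. This holds at each scale separately, over intervals or over boxes in any dimension, and covers the usual $\BMO^p$ and Campanato norms for all $p\ge1.$ For even averaging classes we show that convexity is also necessary. We find the exact range of $p$ for three standard forms of the $\BMO^p$ norm.
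\end{abstract}

\maketitle

\section{Introduction}
Fix $n\ge1$ and put $I=[0,1],$ $R=I^n.$ A {\it box} is a closed rectangle in $R$ of positive volume with sides parallel to the axes. For $n=1,$ the case of main interest, boxes are just intervals. The letter $J$ stands for a box, $K$ for a subinterval of $I,$ and $\av{\phi}E$ for the Lebesgue average of $\phi$ over a set $E.$

Take a continuous function $Q\colon\RR\to[0,\infty).$ For a measurable $\phi\colon R\to\RR,$ set
$$
V_c(\phi,J)=\av{Q(\phi-c)}J,\qquad V(\phi,J)=\inf_{c\in\RR}V_c(\phi,J).
$$
The oscillation of $\phi$ at a scale $\delta\in(0,1]$ can be measured about the best constant or, if $\phi$ is integrable, about the mean:
$$
W_\delta(\phi)=\sup_{|J|\le\delta}V(\phi,J),\qquad
U_\delta(\phi)=\sup_{|J|\le\delta}\av{Q(\phi-\av{\phi}J)}J.
$$
For $n=1$ and an even convex $Q,$ the condition $W_1(\phi)<\infty$ defines the {\it averaging classes} of Abdrakhmanov, Slavin, and Zatitskii~\cite{asz}. The choice $Q(t)=e^{|t|}$ gives the logarithms of $A_2$ weights. The choice $Q(t)=|t|^p$ gives two norms on BMO (quasi-norms if $p<1$):
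$$
\cbmo{\phi}_p=W_1(\phi)^{1/p},\qquad \|\phi\|_p=U_1(\phi)^{1/p}.
$$
The second is the usual $\BMO^p$ norm. A third common form is
$$
[\phi]_p=\sup_J\Big(\frac1{|J|^2}\int_J\int_J|\phi(x)-\phi(y)|^p\,dx\,dy\Big)^{1/p}.
$$

The decreasing rearrangement $\phi^*$ is the non-increasing, right-continuous function on $(0,1)$ with the same distribution as $\phi$; no absolute value is taken. The quantities above are computed for $\phi^*$ over subintervals of $I.$

Klemes~\cite{kl} proved that $\|\phi^*\|_1\le\|\phi\|_1$ for $n=1,$ and asserted that the same is true for all $p>1.$ The case $p=2$ is contained in~\cite{stz}. The authors of~\cite{asz} report that they could not extend Klemes's proof to the range $p>1.$ Their main theorem is instead the inequality $W_1(\phi^*)\le W_1(\phi)$ for $n=1$ and even convex $Q.$ Results at a fixed scale $\delta<1$ are more recent. For $n=1,$ Slavin and Zatitskii~\cite{slz} treated $Q(t)=t^2,$ and Wijesiri Gunawardana~\cite{gun} adapted their method to the $A_2$ characteristic. Our main result covers both kinds of oscillation at all scales, and does not require $Q$ to be even.

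\begin{theorem}\label{th1}
Let $Q$ be convex, with $Q(t)\to\infty$ as $|t|\to\infty,$ and let $0<\delta\le1.$ Then every measurable $\phi\colon R\to\RR$ satisfies
\eq[mainW]{
W_\delta(\phi^*)\le W_\delta(\phi),
}
and every integrable $\phi$ satisfies
\eq[mainU]{
U_\delta(\phi^*)\le U_\delta(\phi).
}

In particular, $\|\phi^*\|_p\le\|\phi\|_p$ for all $p\ge1.$ More generally, for $p\ge1$ and any non-decreasing function $\xi,$ the Campanato condition
$$
\av{|\phi-\av{\phi}J|^p}J\le\xi(|J|)\quad\text{for all }J
$$
passes from $\phi$ to $\phi^*.$
\end{theorem}

Inequality~\eqref{mainU} follows from a statement that does not involve $Q.$

\begin{theorem}\label{th2}
Let $\phi\in L^1(R),$ let $K\subset I$ be an interval on which $\phi^*$ is not a.\,e. constant, and put $m=\av{\phi^*}K.$ There is a non-empty, at most countable family of non-overlapping boxes $J_k$ with
$$
|J_k|\le|K|,\qquad \av{\phi}{J_k}=m,
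$$
whose union $E$ satisfies
\eq[conv]{
\av{\Phi(\phi^*)}K\le\av{\Phi(\phi)}E
}
for every lower semicontinuous convex function $\Phi\colon\RR\to(-\infty,+\infty].$
\end{theorem}

\begin{remark}
Apply Theorem~\ref{th2} to a weight $w,$ with $\Phi(t)=t^{-1/(p-1)}$ or $\Phi(t)=t^p$ for $t>0.$ It shows that, for $p>1,$ rearrangement does not increase the Muckenhoupt or Gehring characteristic computed over boxes of volume at most $\delta.$ The case of $A_2$ with $n=1$ is the main theorem of~\cite{gun}.
\end{remark}

The next two theorems show how far the hypotheses can be weakened. The first is a converse to the theorem of~\cite{asz}.

\begin{theorem}\label{th3}
Let $n=1$ and let $Q$ be continuous, even, and non-decreasing on $[0,\infty).$ Then $W_1(\phi^*)\le W_1(\phi)$ for all $\phi$ if and only if $Q$ is convex. If $Q$ is not convex, the inequality fails for a step function with four values.
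\end{theorem}

\begin{theorem}\label{th4}
Let $n=1$ and $0<p<\infty.$ Then
\begin{enumerate}
\item $\cbmo{\phi^*}_p\le\cbmo{\phi}_p$ for all $\phi\in\BMO(I)$ if and only if $p\ge1;$
\item $\|\phi^*\|_p\le\|\phi\|_p$ for all $\phi\in\BMO(I)$ if and only if $p\ge1;$
\item $[\phi^*]_p\le[\phi]_p$ for all $\phi\in\BMO(I)$ if and only if $2\le p\le4.$
\end{enumerate}
\end{theorem}

Part (3) also shows that the family in Theorem~\ref{th2} cannot in general be replaced by a single box, since that would give $[\phi^*]_p\le[\phi]_p$ for all $p\ge1.$

Let us say which ingredients are borrowed. The proofs in \cite{asz,slz,gun} use Bellman-type constructions. We return to the rising sun lemma, as in~\cite{kl}. Korenovskii~\cite{k92,k05,book} combined that lemma with a comparison of convex averages to rearrange weights satisfying a reverse Jensen inequality, on intervals and on boxes; see also Shanin~\cite{sh}. Lemma~\ref{compare} below is essentially his comparison. Thus the case $\delta=1$ of~\eqref{mainU} needs only the ideas of Klemes and Korenovskii, although we have not found it proved in the literature for general $p.$ The truncation in Section~\ref{best}, and the level $a$ used there, come from~\cite{asz}. The new steps are the control of the size of the boxes, the selection of the constant $c$ in Section~\ref{best}, and the counterexamples.

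We do not treat oscillation over cubes when $n>1,$ for which see~\cite{bdg}. For~\eqref{mainU} we prove necessity of convexity only among the powers $|t|^p.$

Theorem~\ref{th2} and inequality~\eqref{mainU} are proved in Section~\ref{mean}, and inequality~\eqref{mainW} in Section~\ref{best}. Sections~\ref{nec} and~\ref{power} contain the proofs of Theorems~\ref{th3} and~\ref{th4}.

\section{Proof for oscillation about the mean}\label{mean}
We use the following result, due to F.~Riesz for $n=1$ and to Korenovskyy, Lerner, and Stokolos~\cite{kls} in general.

\begin{lemma}[Rising Sun Lemma]\label{sun}
Let $P$ be a box and let $f\in L^1(P)$ satisfy $\int_Pf\le0.$ There is an at most countable, possibly empty, family of non-overlapping boxes in $P$ such that $f$ has integral zero over each of them and $f\le0$ a.\,e. on the rest of $P.$
\end{lemma}

This lemma gives no bound on the size of the boxes, so we first cut $R$ into {\it slabs} $[s,t]\times I^{n-1}.$ For $f\in L^1(R)$ and $t\in I,$ put
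\eq[FG]{
F(t)=\int_{[0,t]\times I^{n-1}}f,\qquad G(t)=\max\Big\{F(1),\ \min_{[0,t]}F\Big\}.
}
The function $G$ is continuous and non-increasing. It is also locally constant on the set $\{F\ne G\}.$ Indeed, if $F(t)>G(t),$ then the running minimum of $F$ is constant near $t.$ If $F(t)<G(t),$ then $G=F(1)$ near $t.$ The closures of the components of $\{F\ne G\}$ will be called the {\it gaps} of $f.$

\begin{lemma}\label{split}
Let $\int_Rf\le0$ and $0<\delta\le1.$
\begin{enumerate}
\item If some gap has length at least $\delta,$ then $f$ has integral zero over a slab of volume exactly $\delta.$
\item If all gaps have length at most $\delta,$ then there is an at most countable family of non-overlapping boxes of volume at most $\delta$ such that $f$ has integral zero over each of them and $f\le0$ a.\,e. outside their union $E.$ If, in addition, $G$ is constant on an interval of length $\delta,$ the family can be chosen so that $|E|\ge\delta.$
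\end{enumerate}
\end{lemma}
\begin{proof}
Since $F(1)\le0=F(0),$ the closed set $Z=\{F=G\}$ contains $0$ and $1.$ On a gap $[s,t]$ the function $G$ is constant, while $F-G$ vanishes at both ends and does not change sign.

(1) We use the classical horizontal chord argument. Let $t-s\ge\delta.$ The continuous function $x\mapsto F(x+\delta)-F(x)$ equals $(F-G)(s+\delta)$ at $x=s$ and $-(F-G)(t-\delta)$ at $x=t-\delta.$ Hence it vanishes somewhere on $[s,t-\delta].$

(2) Any two points $u<v$ of $Z$ can be joined by a finite increasing chain in $Z$ with steps at most $\delta.$ To see this, pass from a point $x<v$ of $Z$ to the largest point of $Z\cap[x,\min(x+\delta,v)].$ This point exceeds $x$ by the assumption on the gaps, and two consecutive steps either reach $v$ or advance by more than $\delta.$

We thus obtain points $0=x_0<\dots<x_N=1$ of $Z$ with $x_i-x_{i-1}\le\delta.$ The integral of $f$ over the $i$-th slab is $G(x_i)-G(x_{i-1})\le0.$ If it is zero, we put the slab in our family. Otherwise we put in the boxes that Lemma~\ref{sun} produces in this slab.

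Finally, suppose that $G$ is constant on an interval of length $\delta,$ and let $[u,v]$ be the maximal interval of constancy containing it. Then $u,v\in Z,$ because $G$ is locally constant off $Z.$ We can therefore include $u$ and $v$ among the $x_i,$ and then $E\supset[u,v]\times I^{n-1}.$
\end{proof}

Each of the two alternatives yields a set to which the next lemma applies.

\begin{lemma}\label{compare}
Let $\phi,$ $K,$ and $m$ be as in Theorem~\ref{th2}, with $|K|<1.$ Let $E\subset R$ be a set of positive measure with $\av{\phi}E=m.$ If $|E|\ge|K|,$ or if $\phi\le m$ a.\,e. outside $E,$ then~\eqref{conv} holds.
\end{lemma}
\begin{proof}
Every admissible $\Phi$ is an increasing limit of piecewise linear convex functions, and~\eqref{conv} is an equality for affine $\Phi.$ So it is enough to consider $\Phi(x)=\max(x-\lambda,0),$ $\lambda\in\RR.$

Let $A$ and $B$ be the essential infimum and supremum of $\phi^*$ on $K.$ Then $A<m<B,$ and at least one of $A,B$ is finite. Adding suitable parts of the level sets $\{\phi=A\}$ and $\{\phi=B\}$ to $\{A<\phi<B\},$ we get a set $S$ with $|S|=|K|$ on which $\phi$ is distributed as $\phi^*$ is on $K.$

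For $-\infty\le a<b\le\infty,$ not both infinite, let $g_{a,b}=\Phi-\ell,$ where $\ell$ is the affine function that agrees with $\Phi$ at $a$ and $b.$ If $a=-\infty$ or $b=\infty,$ we instead require $\ell$ to agree with $\Phi$ at the finite endpoint and to have slope $0$ or $1,$ respectively. Then $g_{a,b}\le0$ between $a$ and $b,$ and $g_{a,b}\ge0$ outside $(a,b).$

Take $g=g_{A,B}$ if $|E|\ge|S|,$ and $g=g_{A,m}$ if $|E|<|S|.$ In the second case $A\le\phi\le m$ a.\,e. on $S\setminus E.$ So in both cases $g(\phi)\le0$ a.\,e. on $S\setminus E$ and $g(\phi)\ge0$ on $E\setminus S,$ which gives $\int_Sg(\phi)\le\int_Eg(\phi).$ In the first case $\int_Sg(\phi)\le0.$ In the second, Jensen's inequality gives $\int_Sg(\phi)\ge|S|g(m)=0.$ Either way,
$$
\frac1{|S|}\int_Sg(\phi)\le\frac1{|E|}\int_Sg(\phi)\le\frac1{|E|}\int_Eg(\phi).
$$
Since $\av{\phi}S=\av{\phi}E,$ we can replace $g$ by $\Phi$ in the outer terms.
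\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
If $|K|=1,$ take the single box $R.$ Let $|K|<1.$ Replacing $\phi$ by $-\phi$ and reflecting $K$ if necessary, we may assume that $\av{\phi}R\le m.$ Apply Lemma~\ref{split} with $f=\phi-m$ and $\delta=|K|.$ In case (1) our family consists of the one slab found there. In case (2) we take the family found there; it is non-empty because $\phi>m$ on a set of positive measure. Lemma~\ref{compare} gives~\eqref{conv} in both cases.
\end{proof}

\begin{proof}[Proof of~\eqref{mainU}]
Let $|K|\le\delta$ and $m=\av{\phi^*}K.$ If $\phi^*$ is a.\,e. constant on $K,$ then $\av{Q(\phi^*-m)}K=Q(0)\le U_\delta(\phi)$ by Jensen's inequality. Otherwise, Theorem~\ref{th2} gives
$$
\av{Q(\phi^*-m)}K\le\av{Q(\phi-m)}E\le\sup_k\,\av{Q(\phi-m)}{J_k}\le U_\delta(\phi).\qedhere
$$
\end{proof}

\section{Proof for oscillation about the best constant}\label{best}
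Translating $Q$ does not change $V,$ so we assume that $Q$ attains its minimum at $0.$ We will apply Lemma~\ref{split} to $Q'(\phi-c),$ lowering $c$ until the boxes have enough total volume. We begin with a smooth $Q$ and a truncated function.

\begin{lemma}\label{smooth}
Let $Q\in C^1(\RR)$ be convex, with $tQ'(t)>0$ for $t\ne0.$ Let $A<B,$ let $K=[t_1,t_2]\subset(0,1),$ and let $\psi\colon R\to[A,B]$ be such that $\psi^*=B$ on $(0,t_1)$ and $\psi^*=A$ on $(t_2,1).$ Then $V(\psi^*,K)\le W_{|K|}(\psi).$
\end{lemma}
\begin{proof}
Write $\delta=|K|,$ $\theta=W_\delta(\psi),$ and $f_c=Q'(\psi-c).$ If $\int_Jf_c=0,$ then $c$ is a critical point, and hence a minimum point, of the convex function $c\mapsto V_c(\psi,J).$ Thus
\eq[bal]{
|J|\le\delta\quad\text{and}\quad\int_Jf_c=0\qquad\Longrightarrow\qquad V_c(\psi,J)\le\theta.
}
Choose $b\in(A,B)$ with $Q(A-b)=Q(B-b).$ Replacing $\psi$ by $-\psi$ and $Q(t)$ by $Q(-t),$ and reflecting $K,$ changes the sign of $\int_Rf_b.$ So we may assume that $\int_Rf_b\le0.$

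For $c\in[A,b],$ put
$$
\gamma(c)=Q(A-c),\qquad u_c=\gamma(c)-Q(\psi-c).
$$
The function $\gamma$ is increasing on $[A,b].$ We have $u_c=0$ where $\psi=A,$ $u_c\le0$ where $\psi=B,$ and $u_c\ge0$ where $\psi\le c.$ Moreover, $u_b\ge0$ everywhere. The first two properties give
$$
\delta\big(\gamma(c)-V_c(\psi^*,K)\big)\ge\int_I\big(\gamma(c)-Q(\psi^*-c)\big)=\int_Ru_c.
$$
It is therefore enough to find $c\in[A,b]$ such that
\eq[goal]{
\int_Ru_c\ge\delta\big(\gamma(c)-\theta\big).
}

If $\gamma(b)\le\theta,$ then $c=b$ satisfies~\eqref{goal}. The same is true if $f_b$ has a gap of length at least $\delta.$ Indeed, for the slab $J$ from Lemma~\ref{split}(1), implication~\eqref{bal} gives $\int_Ru_b\ge\int_Ju_b\ge\delta(\gamma(b)-\theta).$

Assume now that $\gamma(b)>\theta$ and that all gaps of $f_b$ are shorter than $\delta.$ Since $\gamma(A)=Q(0)\le\theta,$ there is $a\in[A,b)$ with $\gamma(a)=\theta.$ Let $F_c,G_c$ be the functions~\eqref{FG} for $f_c.$ They are jointly continuous in $(c,t),$ so the set
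$$
\mathcal C=\{c\in[a,b]\colon G_c\text{ is constant on some interval of length }\delta\}
$$
is closed. Let $c=\max(\mathcal C\cup\{a\}).$

We claim that $\int_Rf_c\le0$ and that all gaps of $f_c$ have length at most $\delta.$ For $c=b$ this is our assumption. Let $c<b.$ If $c'\in(c,b],$ then $G_{c'}$ is not constant on $I,$ which forces $F_{c'}(1)<0.$ Hence $F_c(1)\le0.$ If $f_c$ had a gap longer than $\delta,$ then $F_c-G_c$ would have no zeros on some closed interval of length $\delta.$ The same would hold for $F_{c'}-G_{c'}$ with $c'$ slightly larger than $c.$ Then $G_{c'}$ would be constant on that interval, contradicting the choice of $c.$ This proves the claim.

Let $E$ be the set given by Lemma~\ref{split}(2) for $f_c.$ Almost everywhere outside $E$ we have $\psi\le c,$ and hence $u_c\ge0.$ Applying~\eqref{bal} to each box, we get
$$
\int_Ru_c\ge\int_Eu_c\ge|E|\big(\gamma(c)-\theta\big).
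$$
If $c=a,$ this is~\eqref{goal}, since $\gamma(a)=\theta.$ If $c>a,$ then $\gamma(c)>\theta$ and $c\in\mathcal C,$ so we can take $|E|\ge\delta,$ and~\eqref{goal} follows again.
\end{proof}

\begin{proof}[Proof of~\eqref{mainW}]
Let $\theta=W_\delta(\phi)<\infty$ and let $K=[t_1,t_2],$ $|K|\le\delta.$ We must show that $V(\phi^*,K)\le\theta.$

First let $K\subset(0,1).$ Put $A=\phi^*(t_2)$ and $B=\phi^*(t_1).$ If $A=B,$ then $V(\phi^*,K)=Q(0)\le\theta.$ Otherwise, let $T(x)=\min(B,\max(A,x))$ and $\psi=T\circ\phi.$ The number $T(x)-T(c)$ lies between $0$ and $x-c,$ so
$$
Q\big(T(x)-T(c)\big)\le Q(x-c).
$$
This shows that $W_\delta(\psi)\le\theta.$ It also shows that, for functions with values in $[A,B],$ the infimum defining $V$ can be taken over $c\in[A,B].$ The functions
$$
Q_j(t)=\min_{s\in\RR}\big(Q(s)+j(t-s)^2\big)+\frac{t^2}j
$$
are strictly convex, belong to $C^1,$ have their minimum at $0,$ and converge to $Q$ uniformly on $[A-B,B-A].$ Applying Lemma~\ref{smooth} with $Q_j$ and letting $j\to\infty,$ we obtain
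$$
V(\phi^*,K)=V(\psi^*,K)\le W_\delta(\psi)\le\theta.
$$

For a general $K,$ take closed intervals $K_j\subset(0,1)$ increasing to the interior of $K,$ and numbers $c_j$ with $V_{c_j}(\phi^*,K_j)\le\theta+1/j.$ Since $Q(\pm\infty)=\infty,$ the sequence $c_j$ is bounded. By Fatou's lemma, any of its limit points $c$ satisfies $V_c(\phi^*,K)\le\theta.$
\end{proof}

The remaining assertions of Theorem~\ref{th1} follow from~\eqref{mainU} with $Q(t)=|t|^p.$

\section{Proof of the necessity of convexity}\label{nec}
From here on $n=1.$ The quantities we compare are invariant under affine changes of variable, so we define our examples on whichever interval is convenient.

\begin{proof}[Proof of Theorem~\ref{th3}]
An even convex $Q$ is either constant or satisfies the assumptions of Theorem~\ref{th1}. So it remains to construct the example.

Let $Q$ be non-convex. Being continuous, it is not midpoint convex. Since it is even and has its minimum at $0,$ there is $a>0$ such that the function
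$$
h(c)=Q(c)+Q(2a-c)
$$
satisfies $2\theta:=\inf h<2Q(a).$ We have $h(2a-c)=h(c),$ and $h(c)\ge2Q(a)$ for $c\le-a$ and for $c=a.$ Hence $\mathcal M=\{h=2\theta\}$ is a non-empty compact subset of $(-a,3a)\setminus\{a\},$ symmetric about $a.$ If $c\in\mathcal M$ and $c<a,$ then $Q(2a-c)\ge Q(a)>\theta,$ and so $Q(c)<\theta.$

Let $c_1$ and $c_2$ be the smallest and the largest points of $\mathcal M\cap(-a,a).$ By continuity, there is $c_3\in(c_2,a)$ with $Q(c_3)\le\theta.$ Put $s=c_3-c_1\in(0,2a)$ and, for a large $N,$ define
$$
\phi=\begin{cases}
2a+s&\text{on }[0,1),\\
s&\text{on }[1,2),\\
0&\text{on }[2,N+2),\\
2a&\text{on }[N+2,N+3].
\end{cases}
$$

We first check that $V(\phi,J)\le\theta$ for every $J.$ Recall that $Q(c_1)<Q(2a-c_1)$ and that these two numbers have average $\theta.$

If $J\subset[0,2]$ or $J\subset[2,N+3],$ then $\phi$ takes on $J$ at most two values, which differ by $2a.$ Choose $c$ at distance $|c_1|$ from the more frequent value and at distance $2a-c_1$ from the other. Then $V_c(\phi,J)\le\theta.$

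If $J\subset[0,N+2]$ contains the point $2$ in its interior, then the value $s$ occupies at least as much of $J$ as the value $2a+s.$ At the values $s,$ $2a+s,$ and $0,$ the function $Q(\phi-c_3)$ equals $Q(c_1),$ $Q(2a-c_1),$ and $Q(c_3),$ respectively. So $V_{c_3}(\phi,J)\le\theta.$

Any other $J$ contains $[2,N+2].$ Then $V_0(\phi,J)\le Q(0)+3Q(2a+s)/N,$ which is less than $\theta$ for large $N$ because $Q(0)\le Q(c_1)<\theta.$

Now let $K=[0,4+\eta],$ $0<\eta<1.$ On $K$ the function $\phi^*$ takes each of the values $2a+s,$ $2a,$ $s$ on an interval of length $1,$ and the value $0$ on an interval of length $1+\eta.$ Thus
\eq[excess]{
\int_K\big(Q(\phi^*-c)-\theta\big)=H(c)+\eta\big(Q(c)-\theta\big),
}
where $H(c)=h(c)+h(c-s)-4\theta\ge0.$ If $H(c)=0,$ then $c$ and $c-s$ both lie in $\mathcal M.$ Then $c\ge c_1+s=c_3>c_2,$ and so $c>a.$ Therefore $H\ge\kappa$ on $[-a,a]$ for some $\kappa>0.$ The right-hand side of~\eqref{excess} is at least $\kappa-\eta\theta$ for $|c|\le a,$ and at least $\eta(Q(a)-\theta)$ for $|c|\ge a.$ For small $\eta$ we conclude that $V(\phi^*,K)>\theta\ge W_1(\phi).$
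\end{proof}

\section{Proof for the power scale}\label{power}
Part (1) of Theorem~\ref{th4} is a special case of Theorem~\ref{th3}, and the positive half of part (2) is in Theorem~\ref{th1}. The three lemmas of this section prove the rest.

For $p<1,$ the idea is to find an unbounded function whose norm is attained on the whole interval, and whose oscillation grows when the largest values are removed.

\begin{lemma}
For $0<p<1$ there is $\phi\in\BMO(I)$ with $\|\phi^*\|_p>\|\phi\|_p.$
\end{lemma}
\begin{proof}
Write $\omega(g,J)=\av{|g-\av{g}J|^p}J.$ For a small $\ell>0,$ let $g$ equal $0$ on $[-2,0),$ $\frac34$ on $[0,\ell),$ and $1$ on $[\ell,1].$ Put $\Theta=\sup_J\omega(g,J).$

As $\ell\to0,$ we have $\omega(g,[-1,1])\to2^{-p}.$ By H\"older's inequality, $\omega(g,J)^{2/p}$ does not exceed the variance of $g$ on $J.$ If $J$ does not contain $[0,\ell],$ this gives $\omega(g,J)\le(3/8)^p.$ So for small $\ell$ the supremum $\Theta$ is attained, and only on intervals $J=[-b,t]$ containing $[0,\ell].$ Let $J$ be any such extremal interval and let $m=\av{g}J.$ The variance is at most $m(1-m),$ so $m\to\frac12$ as $\ell\to0,$ uniformly over extremal intervals. In particular, $0<b<2$ for small $\ell.$

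We claim that, for small $\ell,$ every extremal interval satisfies
\eq[strict]{
m^p<\Theta.
}
Let $X$ be a random variable distributed as $g$ on $[0,t].$ If we fix $t$ and vary $b,$ we can use $m$ as the parameter, and
$$
\omega(g,J)=m^p+\frac m{\EE X}\big(\EE(X-m)^p-m^p\big).
$$
With $Y=X/m-1,$ inequality~\eqref{strict} says that $\EE(Y^p-1)>0.$ At an extremal interval the derivative in $m$ vanishes. This means that $\EE(Y^p-1)+p\,\EE(Y-Y^{p-1})=0,$ or
\eq[crit]{
\EE\big[(Y^p-1)(1+p\,r(Y))\big]=0,\qquad r(y)=\frac{y-y^{p-1}}{y^p-1},
}
where $r(1)=(2-p)/p$ by continuity. Since $r(e^{2z})=\sinh((2-p)z)/\sinh(pz)$ and $2-p>p,$ we have $r(\frac12)>r(1)>0.$ The variable $Y$ equals $y_1=\frac3{4m}-1$ with some probability $w>0,$ and equals $y_2=\frac1m-1$ otherwise. As $\ell\to0,$ we have $y_1\to\frac12$ and $y_2\to1.$ Hence, for small $\ell,$ \eqref{crit} gives
$$
\big(1+p\,r(y_2)\big)\,\EE(Y^p-1)=p\,w\,(1-y_1^p)\big(r(y_1)-r(y_2)\big)>0,
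$$
which proves~\eqref{strict}. Fix such an $\ell.$

The function $v(x)=\log^+(\ell/|2x-\ell|)$ is unbounded, is supported in $[0,\ell],$ and belongs to BMO. Let $g_\ve=g+\ve v.$ Since $p<1,$
$$
|\omega(g_\ve,J)-\omega(g,J)|\le\ve^p\omega(v,J)\le C\ve^p\qquad\text{for all }J.
$$
So, for small $\ve>0,$ the supremum of $\omega(g_\ve,J)$ is attained on some $J_\ve\supset[0,\ell],$ and every limit point of $J_\ve$ as $\ve\to0$ is extremal for $g.$ Let $\phi$ be the restriction of $g_\ve$ to $J_\ve,$ rescaled to $I.$ By~\eqref{strict}, for small $\ve$ the numbers $m=\av{\phi}I$ and $\theta=\|\phi\|_p^p$ satisfy
$$
\theta=\av{|\phi-m|^p}I>m^p>0.
$$
Moreover, $\phi$ is non-negative, is essentially unbounded, and vanishes on a set of positive measure.

For a small $\sigma>0,$ put $z=\frac1m\int_0^\sigma(\phi^*-m)$ and $K=[\sigma,1-z].$ Then $\phi^*=0$ on $(1-z,1),$ so $\av{\phi^*}K=m$ and
$$
\int_K\big(|\phi^*-m|^p-\theta\big)=\int_0^\sigma\Big(\frac{\theta-m^p}m\,(\phi^*-m)-(\phi^*-m)^p+\theta\Big).
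$$
Since $\phi^*(0+)=\infty$ and $p<1,$ the last integrand is positive when $\sigma$ is small. Thus $\|\phi^*\|_p^p>\theta.$
\end{proof}

We turn to $[\,\cdot\,]_p.$ For a signed measure $\nu$ on $\RR$ with a finite $p$-th absolute moment, let
$$
\en(\nu)=\iint|x-y|^p\,d\nu(x)\,d\nu(y).
$$
Then $[\phi]_p^p$ is the supremum of $\en$ over the distributions of $\phi$ on intervals, normalized to be probability measures.

\begin{lemma}
If $2\le p\le4$ and $\phi\in\BMO(I),$ then $[\phi^*]_p\le[\phi]_p.$
\end{lemma}
\begin{proof}
We need the classical fact that $\en(\nu)\ge0$ whenever $\int d\nu=\int x\,d\nu=0.$ For $p=2$ we have $\en(\nu)=0,$ and for $p=4$ we have $\en(\nu)=6(\int x^2\,d\nu)^2.$ For $2<p<4,$ homogeneity gives
$$
|x|^p=C_p\int_0^\infty\Big(\cos x\tau-1+\frac{x^2\tau^2}2\Big)\frac{d\tau}{\tau^{1+p}},\qquad C_p>0.
$$
The integrand is non-negative, so Fubini's theorem applies and yields $\en(\nu)=C_p\int_0^\infty|\widehat\nu(\tau)|^2\tau^{-1-p}\,d\tau\ge0.$

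Let $K,$ $J_k,$ and $E$ be as in Theorem~\ref{th2}. Denote by $\mu_K$ the distribution of $\phi^*$ on $K,$ and by $\mu_k$ and $\mu_E$ those of $\phi$ on $J_k$ and $E.$ Applying~\eqref{conv} in each variable, we get $\en(\mu_K)\le\en(\mu_E).$ With $w_k=|J_k|/|E|$ we have $\mu_E=\sum w_k\mu_k,$ and all these measures have the same mean. Therefore
$$
\en(\mu_E)=\sum_kw_k\en(\mu_k)-\sum_kw_k\en(\mu_k-\mu_E)\le[\phi]_p^p.\qedhere
$$
\end{proof}

\begin{lemma}
If $0<p<2$ or $p>4,$ there is a step function $\phi$ with $[\phi^*]_p>[\phi]_p.$
\end{lemma}
\begin{proof}
Let $e_x$ be the unit mass at $x.$ For a finitely supported probability measure $\mu$ on $(0,\infty),$ put
$$
M(\mu)=\int x^p\,d\mu,\qquad\Delta(\mu)=\en(\mu)-2M(\mu)\big(1-M(\mu)\big).
$$
For $0\le\beta\le1,$ a direct computation gives
\eq[ray]{
\en\big((1-\beta)e_0+\beta\mu\big)=2\beta M(\mu)\big(1-\beta M(\mu)\big)+\beta^2\Delta(\mu).
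}
Call $\mu$ {\it critical} if $\Delta(\mu)=0$ and either $\mu=e_1,$ or $\mu$ is supported on two points $x,y$ with $0<x<1<y\le x+1.$ For such points, $w\mapsto\Delta((1-w)e_x+we_y)$ is a polynomial of degree at most two, negative at $0$ and positive at $1.$ Hence moving mass from $y$ to $x$ in a critical measure makes $\Delta$ negative.

Suppose that we have critical measures $\mu_1,\mu_2$ such that $\mu=\frac12(\mu_1+\mu_2)$ satisfies $M(\mu)\ge\frac12$ and
\eq[neg]{
-4\Delta(\mu)=\en(\mu_1-\mu_2)+2\big(M(\mu_1)-M(\mu_2)\big)^2<0.
}
The equality here always holds, because $\Delta$ is quadratic and $\Delta(\mu_i)=0.$ Let $\phi$ be non-increasing with distribution $\mu_1$ on $[0,1],$ zero on $(1,N+1),$ and non-decreasing with distribution $\mu_2$ on $[N+1,N+2].$

On a subinterval of either end piece, $\phi$ takes at most two values, which differ by at most $1,$ so $\en\le\frac12.$ On an interval that meets the middle piece and at most one end piece, the distribution is $(1-\beta)e_0+\beta\mu'$ with $\Delta(\mu')\le0,$ so $\en\le\frac12$ by~\eqref{ray}. On an interval containing the middle piece, $\en\le2^{p+2}/N.$ Thus $[\phi]_p^p\le\frac12$ for large $N.$ On the other hand, the distribution of $\phi^*$ on $[0,4M(\mu)]$ is $(1-\beta)e_0+\beta\mu$ with $\beta=1/(2M(\mu)).$ By~\eqref{ray} and~\eqref{neg}, $[\phi^*]_p^p>\frac12.$ It remains to find $\mu_1$ and $\mu_2.$

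For $p<2,$ take
$$
\mu_1=e_1,\qquad\mu_2=(1-w)e_{1/2}+we_{3/2},\qquad w=\frac{2^p-1}{3^p+2^p-1}.
$$
Then $M(\mu_2)=1-w$ and $\en(\mu_2)=2w(1-w),$ so $\mu_2$ is critical and $M(\mu)\ge\frac12.$ The expression in~\eqref{neg} equals $2(w-2^{-p}).$ It is negative exactly when $4^{p/2}<1+3^{p/2},$ which is true for $p<2.$

For $p>4,$ take $\rho\in(0,1)$ and let $X$ be the random variable with values $1$ and $-\rho$ and mean zero. Let $\nu$ be the law of $X$ minus the law of $-X.$ Then, as $\rho\to0,$
\begin{align*}
\tfrac12(1+\rho)^2\en(\nu)&=2\rho\big((1+\rho)^p-(1-\rho)^p\big)-2^p\rho^2-(2\rho)^p\\
&=(4p-2^p)\rho^2+o(\rho^2).
\end{align*}
Since $2^p>4p,$ we can fix $\rho$ so that $\en(\nu)<0.$

For a small $s>0,$ let $\mu_1$ and $\mu_2$ be the laws of $b_1+sX$ and $b_2-sX.$ Whatever $b_1$ and $b_2$ are, $\en(\mu_1)=\en(\mu_2)=Cs^p,$ with $C$ independent of $s.$ Let $M_s=1+O(s^p)$ be the larger root of $2M(1-M)=Cs^p.$ Since $\EE(b\pm sX)^p=b^p+O(s^2)$ for $b$ near $1,$ we can choose $b_i=1+O(s^2)$ so that $M(\mu_1)=M(\mu_2)=M_s.$ For small $s$ both measures are then critical, and $M(\mu)\ge\frac12.$ Finally, $(b_1-b_2)/s\to0$ as $s\to0,$ so $s^{-p}\en(\mu_1-\mu_2)\to\en(\nu)<0.$ This gives~\eqref{neg} and completes the proof of Theorem~\ref{th4}.
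\end{proof}

\end{document}
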